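# Thermal conductivity of the many-component FPU-β lattice at all temperatures: from the exponent 2/5 to 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic theory and fluctuating hydrodynamics predict different exponents, 2/5 and 1/2, for the divergence of the heat conductivity of the FPU-β chain. We study the chain with $n$ displacement components. At leading order in $1/n$ we derive an explicit collision operator that holds at any temperature, including the purely quartic limit. For this operator we prove that the conductivity is ballistic up to a length of order $nu^{-2}$, grows as $N^{2/5}$ up to $nu^{-7}$, and grows as $N^{1/2}$ thereafter. Here $u$ is the effective nonlinearity, proportional to the temperature when the latter is low. We obtain the crossover function and the exact amplitude of the final $t^{-1/2}$ tail of the current correlation. The stationary state between two reservoirs is also treated.

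**Long waves conduct heat well in a nonlinear chain because they rarely collide. Ordinary perturbation theory says that their most frequent collisions involve three phonons travelling together. Such phonons stay in contact for a long time, so their interaction cannot be treated as weak, however low the temperature. In a chain with many displacement components this interaction can be summed. It turns out to be screened, and the screening changes the law of heat conduction.**

## I. Introduction

Lepri, Livi and Politi [1] measured the finite-size conductivity $\kappa(N)\sim N^\alpha$ of the FPU-β chain in two regimes. At low temperature they found a crossover from ballistic transport to $\alpha\simeq0.40$–$0.42$. For the purely quartic potential, the effective exponent drifted up to $0.44$ without converging. They asked how the time needed to reach the asymptotic regime depends on the energy, and conjectured that a single time scale is involved.

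Two incompatible answers are now available for $\alpha$.

- The weak-coupling Boltzmann equation gives $2/5$. This was found by Pereverzev [2] and proved for that equation by Lukkarinen and Spohn [3], who left open whether it is the true asymptotic law.
- Mode-coupling theory [4] and fluctuating hydrodynamics [5] give $1/2$.

Recent simulations favour $2/5$ [6,7]. The review [8] stresses the conflict with hydrodynamics and notes systematic deviations for the quartic potential. To our knowledge, no expansion in a small parameter has reached the strongly nonlinear regime or connected the two exponents.

We provide such an expansion, with the inverse number of components as the small parameter. Large-$n$ kinetic equations with a resummed vertex are established in field theory and wave turbulence [9–11], and are analogous to the Balescu–Lenard equation of plasmas [12]. What is new here is the explicit vertex of the FPU lattice and the solution of the resulting transport problem.

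Section II is a derivation at the usual level of kinetic theory: we do not prove that the Hamiltonian dynamics converges to the kinetic equation. Sections III–VI contain proofs about that equation, in the same sense as Ref. [3]. The limit $n\to\infty$ is taken first, so the scalar chain $n=1$ is not settled by our results.

## II. The many-component FPU model

Consider
$$
H=\sum_{x=1}^N\Big[\frac{|p_x|^2}{2}+\frac{k_2}{2}|r_x|^2+\frac{\beta}{4n}|r_x|^4\Big],\qquad r_x=q_{x+1}-q_x\in\mathbb R^n,
$$
at temperature $T$ and zero tension, with $k_2\ge0$ and $\beta>0$. As $n\to\infty$, the stiffness $k_2+\beta|r_x|^2/n$ concentrates at the positive solution $c^2$ of $c^2=k_2+\beta T/c^2$. Set
$$
U=\frac{\beta T}{c^4},\qquad u=\frac{U}{1+U}\in(0,\tfrac12].
$$
At low temperature $u\simeq\beta T/k_2^2$. The purely quartic model of Ref. [1] corresponds to $u=1/2$.

We measure $t$, $p$ and $r$ in units of $1/c$, $\sqrt T$ and $\sqrt T/c$, and interlace the variables as $y_{2x}=p_x$, $y_{2x+1}=-r_x$. The equations of motion become
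$$
\dot y_j=(gy)_{j-1}-(gy)_{j+1},\qquad g_j=1+UX_j/\sqrt n ,
$$
where $X_j=(|y_j|^2-n)/\sqrt n$ for odd $j$ and $X_j=0$ for even $j$.

The mode $\hat y(\phi)=\sum_jy_je^{-ij\phi}$ has wavenumber $k=2\phi$, frequency $\omega=2\sin\phi$ and velocity $v=\cos\phi$. Functions $\gamma$ of $\phi\in\mathbb R/2\pi\mathbb Z$ will always satisfy $\gamma(-\phi)=\gamma(\phi)$. We write
$$
\langle\gamma,\gamma'\rangle=\int\gamma\gamma'\,\frac{d\phi}{2\pi},\qquad f=\omega\gamma .
$$

The slow observables are $E_\gamma=\frac12\int\gamma|\hat y|^2d\phi/2\pi$, with variance $nN\|\gamma\|^2$. To leading order the heat current $J$ is $E_v$. The equations of motion give
$$
\dot E_\gamma=U\sum_jX_jY_j,\qquad Y_j=n^{-1/2}\,y_j\cdot(Fy)_j, \tag{1}
$$
where $F$ is the convolution with symbol $if$.

### Fluctuations at large $n$

For $n\to\infty$, the centred pair fields $Z=n^{-1/2}\,\hat y(\phi_1)\cdot\hat y(\phi_2)$ are Gaussian. Up to $O(n^{-1/2})$ they obey
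$$
\dot Z=-i\omega_{12}\big[Z+U\hat X(\phi_1+\phi_2)\big],\qquad \omega_{12}=\omega_1+\omega_2 .
$$

At total wavenumber $q=2\Phi$ there are two branches, $\phi_1+\phi_2=\Phi$ and $\phi_1+\phi_2=\Phi+\pi$. We change the sign of $Z$ on the second one, since $\hat X(\Phi+\pi)=-\hat X(\Phi)$. Let $[\,\cdot\,]$ be the uniform average over $\phi_1$ and over the two branches. Then $\hat X=[Z]$ and $\hat Y=i[hZ]$, with $h=(f_1+f_2)/2$.

At frequency $\Omega$, let $Z^0$ be the freely evolving equilibrium field. We have
$$
Z=Z^0+\frac{U\omega_{12}\hat X}{\Omega-\omega_{12}+i0},\qquad \hat X=\frac{[Z^0]}{1+U\Pi},
$$
$$
\Pi=-\Big[\frac{\omega_{12}}{\Omega-\omega_{12}+i0}\Big]=1+\frac{i\Omega}{2}\sum_{b=1,2}\frac1{\sqrt{\Omega_b^2-(\Omega+i0)^2}} . \tag{2}
$$
The band edges are $\Omega_1=4|\sin(\Phi/2)|$ and $\Omega_2=4|\cos(\Phi/2)|$. Inside its band, branch $b$ has density of states $\rho_b=(2\pi)^{-1}(\Omega_b^2-\Omega^2)^{-1/2}$. With $\rho=\rho_1+\rho_2$, the spectral density of $X$ is $4\pi\rho/|1+U\Pi|^2$.

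At given $(q,\Omega)$, the weight $h$ has a single value $h_b$ on each branch. Let $\bar h=(\rho_1h_1+\rho_2h_2)/\rho$. Then
$$
\hat Y=iR\hat X+i[(h-\bar h)Z^0],\qquad R=\bar h+U\Big[\frac{(h-\bar h)\,\omega_{12}}{\Omega-\omega_{12}+i0}\Big],
$$
and $R$ is real.

By Wick's rule, the zero-frequency spectrum of (1) per site is $U^2\int(S_{XX}S_{YY}+S_{XY}^2)\,dq\,d\Omega/4\pi^2$. The term $iR\hat X$ cancels from this expression. This also removes the undamped zero of $1+U\Pi$ that lies above the bands. The other term of $\hat Y$ is independent of $X$ and has spectral density $4\pi\rho_1\rho_2(h_1-h_2)^2/\rho$. Hence, for $1\ll t\ll n$,
$$
{\rm Var}\,\big(E_\gamma(t)-E_\gamma(0)\big)\simeq2tNQ(\gamma),\qquad
Q(\gamma)=2\int dq\,d\Omega\,\frac{U^2\rho_1\rho_2(h_1-h_2)^2}{|1+U\Pi|^2}. \tag{3}
$$

Thus $E_\gamma$ relaxes on times of order $n$, while the force (1) loses memory on times of order one. We make the usual kinetic assumption that the slow relaxation is Markovian. Its generator is then $\mathcal L/n$, where $\langle\gamma,\mathcal L\gamma\rangle=Q(\gamma)$. In the original units,
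$$
\frac{\langle J(t)J(0)\rangle}{nNc^2T^2}\simeq C(ct/n),\qquad C(\tau)=\langle v,e^{-\tau\mathcal L}v\rangle .
$$

### The collision operator

Reverse the signs of the two angles on the second branch. A collision is then a set of four "legs" with
$$
\sum_i\phi_i=\pi \pmod{2\pi},\qquad \sum_i\sin\phi_i=0 .
$$
Exactly two legs have positive frequency, because generically $|\sin(a+b+c)|<|\sin a|+|\sin b|+|\sin c|$.

On branch 1 we have $|\Omega|(\Omega_1^2-\Omega^2)^{-1/2}=|\cot\frac{\phi_1-\phi_2}2|$, and similarly on branch 2. The squared vertex $U^2/|1+U\Pi|^2$ therefore equals
$$
w_{12|34}=\Big\{u^{-2}+\tfrac14\Big(\big|\cot\tfrac{\phi_1-\phi_2}{2}\big|+\big|\cot\tfrac{\phi_3-\phi_4}{2}\big|\Big)^2\Big\}^{-1}. \tag{4}
$$
Let $W=w_{12|34}+w_{13|24}+w_{14|23}$. Symmetrizing (3) over the legs gives
$$
Q(\gamma)=\int\Big(\sum_{i=1}^4f_i\Big)^2d\mu,\qquad
d\mu=\frac{W}{192\pi^2}\,\delta\Big(\sum\phi_i-\pi\Big)\,\delta\Big(\sum\sin\phi_i\Big)\,d^4\phi. \tag{5}
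$$

Two legs determine the other two up to exchange. Integrating out the delta functions, the marginal of $\mu$ on any two legs is $W\,d\phi_1d\phi_2/(96\pi^2\sqrt G)$ on the set $G>0$, where
$$
G=(\cos\phi_1+\cos\phi_2)^2-4\sin\phi_1\sin\phi_2 .
$$
The operator and its diagonal part, the modal relaxation rate $\nu$, are
$$
(\mathcal L\gamma)(\phi_1)=\frac{\omega_1}{12\pi}\int\frac{W\,d\phi_2}{\sqrt G}\sum_if_i,\qquad
\nu(\phi_1)=\frac{\omega_1^2}{12\pi}\int\frac{W\,d\phi_2}{\sqrt G}. \tag{6}
$$

If $W$ is replaced by its weak-coupling value $3u^2$, then $3\mathcal L$ is the operator of the scalar chain [3], including its prefactor. The new feature of (4) is that the vertex vanishes when two paired phonons travel together.

We study the Green–Kubo integral
$$
K(\lambda)=\int_0^\infty e^{-\lambda\tau}C(\tau)\,d\tau=\sup_\gamma\big\{2\langle v,\gamma\rangle-\lambda\|\gamma\|^2-Q(\gamma)\big\}. \tag{7}
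$$
Cutting it off at the transit time of sound gives a conductivity per component $cnK(n/N)$. Section VI justifies this rule up to constants.

The measure $\mu$ is invariant under permutations of the legs, under $\phi\to-\phi$, and under $\phi\to\phi+\pi$. We call $\gamma$ *antisymmetric* if it changes sign under the last map, as $v$ does. The maximizer in (7) is antisymmetric.

## III. Modal analysis

Below, $\lesssim$ and $\asymp$ denote inequalities up to constants independent of $u\in(0,1/2]$, and $\|\gamma\|_\nu^2=\langle\gamma,\nu\gamma\rangle$. We use one result from the literature.

*Collisional invariants* (Ref. [3], Theorem 2.2). If $f$ is integrable and $\sum_if_i=0$ for almost every collision, then $f=c_1+c_2\omega$ almost everywhere on $(0,\pi)$.

In particular, no nonzero invariant comes from an antisymmetric $\gamma$.

**Proposition.** *The relaxation rate satisfies*
$$
\nu\asymp\frac{u^2\omega^2}{u+|\omega|^{1/3}}. \tag{8}
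$$
*For every small $\eta>0$ there is $C_\eta$ such that, for all $\gamma,\gamma'$,*
$$
|\langle\gamma,(\mathcal L-\nu)\gamma'\rangle|\lesssim\big(\sqrt\eta\,\|\gamma\|_\nu+C_\eta u\|\omega\gamma\|\big)\|\gamma'\|_\nu . \tag{9}
$$
*For antisymmetric $\gamma$,*
$$
\|\gamma\|_\nu^2\lesssim Q(\gamma)\le4\|\gamma\|_\nu^2 . \tag{10}
$$

The proof takes four steps. Throughout we use that $W\le3u^2$, that $W$ increases with $u$, and that $W/u^2$ decreases with $u$.

**Short waves.** If $\sin\phi_1\ne0$, the zeros of $G$ in $\phi_2$ are simple. Indeed, suppose $G=\partial_2G=0$. Then $t=\sin\phi_2/\sin\phi_1$ is positive, and the two equations give
$$
\cos^2\phi_2=t^3\sin^2\phi_1,\qquad \cos^2\phi_1=t(2+t)^2\sin^2\phi_1 .
$$
Equating $\cos^2\phi_i+\sin^2\phi_i$ for $i=1,2$ yields $3t^2+4t+1=0$, which is impossible.

So, uniformly for $\phi_1$ away from $\pi\mathbb Z$, the integral $\int d\phi_2/\sqrt G$ is bounded, and the part with $G<\epsilon$ is $O(\sqrt\epsilon)$. In this region $\nu\lesssim u^2$. The reverse bound follows from $\nu/u^2\ge4\nu|_{u=1/2}$, since the right-hand side is positive and lower semicontinuous.

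**Clusters.** Let $\eta\le1/10$. Call a collision an *$\eta$-cluster* if legs 2, 3, 4 lie within $\eta$ of the same multiple of $\pi$. By symmetry we may write $\phi_j=\pi+s_j$ for $j=2,3,4$ and $\phi_1=\phi=-\sum s_j$. Energy conservation becomes
$$
\sin\phi=-2\prod_{j=2}^4\sin\frac{\phi+s_j}{2},\qquad\text{whence}\quad|\phi|\le2\eta^2|s_j| . \tag{11}
$$
Two bounds follow.

(a) *The $\eta$-clusters have a marginal of density $\lesssim\eta u^2$ on each of the legs 2, 3, 4.* At fixed $s=s_2$, the angle $\phi$ lies in an interval of length $4\eta^2|s|$. On this interval, $G=(\cos\phi-\cos s)^2+4\sin\phi\sin s$ has $|\partial_\phi G|\ge|s|$. Hence $\int d\phi/\sqrt G\le4\eta$.

(b) *The other collisions have a marginal of density at most $C_\eta u^2$ on leg 1.* For $\phi_1$ close to $0$, some leg is farther than $\eta$ from $\pi$, and for this leg $G\ge(1-\cos\eta)^2/2$. The case of $\phi_1$ close to $\pi$ is the same. All other values of $\phi_1$ were treated in the first step.

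**Long waves.** Fix $\eta$ and let $\phi>0$ be small. By (11), exactly one $s_j$ in a cluster is negative. Call it $-\vartheta$; it has the largest modulus. The other two are $(\vartheta-\phi\pm d)/2$, with
$$
\sin\frac d2=\frac{\sqrt G}{2\sin\frac{\vartheta-\phi}2},\qquad G=(\cos\phi-\cos\vartheta)^2-4\sin\phi\sin\vartheta .
$$
Conversely, every $\vartheta\in[2\phi,\eta]$ with $G\ge0$ gives a cluster, because energy conservation forces $d\le\vartheta-\phi$.

On this range the derivative of $(\cos\phi-\cos\vartheta)^2/\sin\vartheta$ is $\asymp\vartheta^2$. Thus $G$ has a single zero $\vartheta_\phi\sim(16\phi)^{1/3}$, and $G\asymp\vartheta(\vartheta^3-\vartheta_\phi^3)$ for $\vartheta>\vartheta_\phi$. More precisely, as $\vartheta\to0$,
$$
G\sim\tfrac14\vartheta(\vartheta^3-\vartheta_\phi^3),\qquad d\sim2\sqrt G/\vartheta. \tag{12}
$$

In each channel of (4), the cotangent containing leg 1 is $O(\vartheta)$. The other cotangent involves one of the differences $d$ and $(3\vartheta-\phi\pm d)/2$. All three are at most $2\vartheta$, and one is at least $\vartheta$. Hence $W\asymp\min(u^2,\vartheta^2)$.

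Any of three legs can be the negative one, so clusters contribute to $\nu$ the amount
$$
\frac{\omega^2}{4\pi}\int_{\vartheta_\phi}^{\eta}\frac{W\,d\vartheta}{\sqrt G}\asymp\frac{u^2\omega^2}{u+\vartheta_\phi}. \tag{13}
$$
By (b), the other collisions contribute $O(u^2\omega^2)$. This proves (8).

To prove (9), note that its left-hand side is $12|\int f_1f_2'\,d\mu|$. Apply the Cauchy–Schwarz inequality separately to the clusters and to their complement. On the clusters use (a) and $u\|\omega\gamma'\|\lesssim\|\gamma'\|_\nu$. On the complement use (b).

**Coercivity.** The upper bound in (10) follows from $(\sum f_i)^2\le4\sum f_i^2$. For the lower bound, fixing a small $\eta$ in (9) gives
$$
Q(\gamma)\ge\tfrac12\|\gamma\|_\nu^2-C_1u^2\|\omega\gamma\|^2. \tag{14}
$$
It remains to show $Q(\gamma)\gtrsim u^2\|\omega\gamma\|^2$. By monotonicity, $W_u\ge4u^2W_{u_0}$ for any $u_0\le 1/2$, so it is enough to treat a single value $u_0$. By (8), we can choose $u_0$ and a neighbourhood $B$ of $\pi\mathbb Z$ so that $\nu\ge8C_1u_0^2\omega^2$ on $B$.

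Suppose there were antisymmetric $\gamma_m$ with $\|f_m\|=1$ and $Q(\gamma_m)\to0$. By (14), $\|\gamma_m\|_\nu$ is bounded and $\|f_m1_B\|^2\le1/4+o(1)$. Every weak limit of $f_m$ is a collisional invariant, so $f_m\rightharpoonup0$.

Now write
$$
\|\gamma_m1_{B^c}\|_\nu^2=\langle\gamma_m1_{B^c},\mathcal L\gamma_m\rangle-12\int(f_m1_{B^c})(\phi_1)\,f_m(\phi_2)\,d\mu .
$$
The first term tends to zero because $Q(\gamma_m)\to0$. In the integral, the part with $G<\epsilon$ is $O(\epsilon^{1/4})$, by the first step and Cauchy–Schwarz. The part with $G\ge\epsilon$ has a bounded kernel, so it vanishes in the limit by weak convergence. Therefore $\|f_m1_{B^c}\|\to0$, which contradicts $\|f_m\|=1$. ∎

## IV. The quasi-integrable limit

Equation (8) shows that the law $\nu\propto u^2|k|^{5/3}$ of Refs. [2,3] holds only for $|k|\gg u^3$. Longer waves relax at a rate of order $uk^2$. This produces a third regime.

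**Theorem 1.** *Uniformly in $u\in(0,1/2]$ and $\lambda>0$,*
$$
K(\lambda)\asymp
\begin{cases}
\lambda^{-1}, & \lambda\ge u^2,\\
u^{-6/5}\lambda^{-2/5}, & u^7\le\lambda\le u^2,\\
u^{-1/2}\lambda^{-1/2}, & \lambda\le u^7 .
\end{cases} \tag{15}
$$

*Proof.* By (7) and (10), $K\asymp K_0$, where $K_0(\lambda)=\langle v,(\lambda+\nu)^{-1}v\rangle$. Insert (8). For $\lambda\le u^2$, the integral is of order $k_c/\lambda$, where $\nu(k_c)\asymp\lambda$. This gives $k_c\asymp(\lambda/u^2)^{3/5}$ for $\lambda\ge u^7$, and $k_c\asymp(\lambda/u)^{1/2}$ for $\lambda\le u^7$. For $\lambda\ge u^2$ we have $\nu\lesssim\lambda$ everywhere. ∎

At low temperature the second crossover can be computed exactly. Define $w(d)=d^2/(1+d^2)$ and
$$
\mathcal N(s)=\frac{s^2}{2\pi}\int_{2s^{1/3}}^\infty\Big[w(d)+w\big(\tfrac{3\vartheta+d}2\big)+w\big(\tfrac{3\vartheta-d}2\big)\Big]\frac{d\vartheta}{\vartheta\, d},\qquad d=\sqrt{\vartheta^2-8s/\vartheta}.
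$$

**Theorem 2.** *If $u\to0$ and $\lambda/u^2\to0$, then $K/K_0\to1$. Moreover, for every fixed $z>0$,*
$$
\lim_{u\to0}u^4K(u^7z)=\Psi(z)=\frac1\pi\int_0^\infty\frac{ds}{z+\mathcal N(s)}. \tag{16}
$$

*Proof.* Let $\gamma=(\lambda+\mathcal L)^{-1}v$ and $\gamma_0=v/(\lambda+\nu)$. Then
$$
K_0-K=\langle\gamma_0,(\mathcal L-\nu)\gamma\rangle,\qquad \|\gamma_0\|_\nu^2\le K_0,\qquad \|\gamma\|_\nu^2\lesssim K_0 .
$$
Splitting the integral at $|\omega|=\epsilon$ and using (8) gives
$$
u^2\|\omega\gamma_0\|^2\lesssim(u+\epsilon^{1/3})K_0+C_\epsilon u^{-2}.
$$
By (15), $u^2K_0\to\infty$, so $u^2\|\omega\gamma_0\|^2=o(K_0)$. Then (9) yields $\limsup|K/K_0-1|\lesssim\sqrt\eta$ for every $\eta$.

For (16), put $k=u^3s$ and rescale $\vartheta$ and $d$ by $u$ in (13). By (4), (12) and dominated convergence, $u^{-7}\nu\to\mathcal N(s)$. Collisions outside the cluster are smaller by a factor $O(u)$. The bound (8) then allows dominated convergence in $K_0$. ∎

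As $s\to\infty$, each $w$ tends to 1. As $s\to0$, we have $d\to\vartheta$ and the integral tends to $2\pi$. Thus
$$
\mathcal N(s)\sim a\,s^{5/3}\quad(s\to\infty),\qquad \mathcal N(s)\sim s^2\quad(s\to0),\qquad a=\frac{B(1/3,1/2)}{4\pi},
$$
where $B$ is Euler's beta function. It follows that
$$
\Psi(z)\sim\frac{3\,a^{-3/5}}{5\sin(3\pi/5)}\,z^{-2/5}\quad(z\to\infty),\qquad \Psi(z)\sim\tfrac12z^{-1/2}\quad(z\to0).
$$

The two asymptotes meet at $z=[\frac56\sin\frac{3\pi}5]^{10}a^6\simeq1.4\times10^{-4}$. The exponent $1/2$ thus takes over only at $N\sim7\times10^3\,nu^{-7}$.

## V. The strong-chaos regime

When $u$ is of order one, the relaxation-time approximation $K_0$ no longer gives the amplitude. A long wave is scattered into another long wave of comparable length, so the gain and loss terms have the same order. The problem can nevertheless be solved exactly.

**Theorem 3.** *For every fixed $u\in(0,1/2]$,*
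$$
K(\lambda)\sim(M_*\lambda)^{-1/2}\quad(\lambda\to0),\qquad C(\tau)\sim(\pi M_*\tau)^{-1/2}\quad(\tau\to\infty),
$$
*where*
$$
\ln M_*=\int_{-\infty}^\infty\frac{\ln M(\xi)}{\cosh\pi\xi}\,d\xi, \tag{17}
$$
$$
M(\xi)=2u+\frac{2u}{\sqrt{1+u^2}}+\frac1{\sinh\pi\xi}\Big(\frac{8\sin\chi_1\xi}{\sinh\chi_1}+\frac{4\sin\chi_2\xi}{\sinh\chi_2}\Big), \tag{18}
$$
*with $\cosh\chi_1=8u^{-2}-1$ and $\cosh\chi_2=2u^{-2}+1$.*

For the purely quartic chain, $\cosh\chi_1=31$ and $\cosh\chi_2=9$. For $u\to0$, $M_*\sim4u$, in agreement with Sec. IV.

In the proof, constants may depend on $u$, so that $\nu\asymp\omega^2$.

**Collisions of a long wave.** Let $\phi_1=\phi>0$ be small, and let $\theta\in(0,\pi)$ be the other leg of positive frequency. For $\theta\in[\eta,\pi-\eta]$ we have $G\to(1+\cos\theta)^2>0$, so the remaining legs depend smoothly on $\phi$. Linearizing the two conservation laws, they are
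$$
-\theta+O(\phi)\qquad\text{and}\qquad\pi+\phi\tan^2(\theta/2)+O(\phi^2).
$$
This describes a Doppler reflection from a phonon of velocity $\cos\theta$.

Put $\cos\theta=\tanh y$. Then $\tan^2(\theta/2)=e^{-2y}$, $d\theta/\sqrt G\to e^{-y}dy$, and
$$
W\to W_0(y)=\frac1{u^{-2}+\frac14\sinh^2y}+\frac2{u^{-2}+\cosh^2y}.
$$

For small $\phi$, the collisions with $\theta\notin[\eta,\pi-\eta]$ have all their legs within $2\eta$ of $\pi\mathbb Z$. Their marginal on leg 1 has density $O(\eta)$. For clusters this follows from (12) and $W\lesssim\vartheta^2$. Any other such collision has a second leg near $0$, where $G$ is close to 4.

**The scaling limit.** Let $\gamma=(\lambda+\mathcal L)^{-1}v$. Define $\psi_\lambda(x)=\lambda\gamma(\sqrt\lambda\,x)$ for $0<\sqrt\lambda\,x<\pi/2$, and zero otherwise.

Since $\lambda\|\gamma\|^2+Q(\gamma)=K\lesssim\lambda^{-1/2}$, the bound (10) shows that $\psi_\lambda$ is bounded in
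$$
\mathcal H=L^2\big((0,\infty),(1+x^2)\,dx\big).
$$
Along any subsequence with a weak limit $\psi$ in $\mathcal H$,
$$
\sqrt\lambda\,K(\lambda)\to\frac2\pi\int_0^\infty\psi\,dx. \tag{19}
$$

Test the equation for $\gamma$ against the antisymmetric extension $\gamma'$ of $\zeta(\phi/\sqrt\lambda)$, with $\zeta\in C_c^\infty(0,\infty)$. We have $\|\gamma'\|_\nu=O(\lambda^{3/4})$ and $\|\gamma\|_\nu=O(\lambda^{-1/4})$. The collision term is $4\int f_1'\sum_if_i\,d\mu$, and it splits into three parts.

1. Collisions with $\theta\notin[\eta,\pi-\eta]$ give $O(\sqrt{\eta\lambda})$, by Cauchy–Schwarz.
2. In the other collisions, the legs near $\pm\theta$ have marginal density $O(\sqrt\lambda)$ on the support of $f_1'$. They give $O(\lambda^{3/4})$.
3. The two long-wave legs give terms of order $\sqrt\lambda$. For each $\theta$ they converge, after a smooth change of variable, by weak convergence of $\psi_\lambda$. They are bounded uniformly in $\theta\in[\eta,\pi-\eta]$.

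Divide by $\sqrt\lambda$, let $\lambda\to0$, and then let $\eta\to0$. Using (6), we obtain in the weak sense
$$
\psi+x\,\mathcal M(x\psi)=1,\qquad
(\mathcal Mh)(x)=\frac1\pi\int W_0(y)\,e^{-y}\big[h(x)+h(xe^{-2y})\big]\,dy. \tag{20}
$$
The two terms in the bracket add because a reflection reverses the current.

The operator $\mathcal M$ commutes with dilations. On $x^{-1/2-i\xi}$ it acts as multiplication by
$$
M(\xi)=\frac1\pi\int W_0(y)\,(\cosh y+\cos2\xi y)\,dy .
$$
This function lies between two positive constants. Evaluating it with
$$
\int_{-\infty}^\infty\frac{\cos2\xi y\;dy}{\cosh2y+\cosh\chi}=\frac{\pi\sin\chi\xi}{\sinh\chi\,\sinh\pi\xi}
$$
gives (18). By the Lax–Milgram lemma, (20) has a unique solution in $\mathcal H$. Hence (19) holds without passing to subsequences.

**The amplitude.** Let $\tilde h(z)=\int_0^\infty x^{z-1}h(x)\,dx$. This transform maps $\mathcal H$ onto the Hardy space of the strip $1/2<{\rm Re}\,z<3/2$. From (20),
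$$
\int_0^\infty\psi\,dx=\sup_{h}\frac{|\tilde h(1)|^2}{\frac1{2\pi}\int\big(|\tilde h(\frac12+i\xi)|^2+M(\xi)\,|\tilde h(\frac32+i\xi)|^2\big)\,d\xi}.
$$
This is Szegő's extremal problem [13]. For $M=1$ the supremum is $\int_0^\infty dx/(1+x^2)=\pi/2$.

In general, let $O(z)$ be the outer function on the strip with $|O|=1$ on the left edge and $|O|^2=M$ on the right edge. Both $O$ and $1/O$ are bounded. The substitution $\tilde h\to O\tilde h$ therefore reduces the problem to the case $M=1$, and the supremum is $\pi/(2|O(1)|^2)$.

Seen from $z=1$, each edge has harmonic measure $d\xi/(2\cosh\pi\xi)$. Hence $|O(1)|^2=\sqrt{M_*}$, and (19) gives the asymptotics of $K$. Since $\mathcal L\ge0$, the function $C$ is positive and decreasing. Karamata's Tauberian theorem [14] then gives the asymptotics of $C$. ∎

## VI. The nonequilibrium steady state

The conductivity of Ref. [1] was measured between two reservoirs. In the kinetic description, let $T+\Delta T\,\gamma(x,\phi)$ be the local modal temperature, defined with the locally renormalized frequency. The gradient of that frequency then enters only at second order in $\Delta T$.

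With $\ell=N/n$, the linearized stationary problem is
$$
v\,\partial_x\gamma+\mathcal L\gamma=0\quad(0<x<\ell),\qquad \gamma|_{x=0,\,v>0}=\tfrac12,\qquad\gamma|_{x=\ell,\,v<0}=-\tfrac12. \tag{21}
$$
Since $\mathcal L1=0$, the flux $\Sigma=\langle v,\gamma\rangle$ is independent of $x$. The conductivity per component is $\kappa(N)=cN\Sigma$.

**Theorem 4.** *Problem (21) has a unique square-integrable solution, and $\ell\,\Sigma\asymp K(1/\ell)$. Consequently, uniformly in temperature,*
$$
\frac{\kappa(N)}{c}\asymp
\begin{cases}
N, & N\le nu^{-2},\\
n^{3/5}u^{-6/5}N^{2/5}, & nu^{-2}\le N\le nu^{-7},\\
(nN/u)^{1/2}, & N\ge nu^{-7}.
\end{cases} \tag{22}
$$

*Existence and uniqueness.* Replace $\mathcal L$ by $\mathcal L+\epsilon$. The problem is then solvable, because free transport with zero inflow plus a bounded nonnegative operator is maximal accretive. Multiplying the equation by $\gamma$ bounds $\int(\epsilon\|\gamma\|^2+Q(\gamma))\,dx$ uniformly in $\epsilon$. This bounds $v\,\partial_x\gamma$ in $L^2$, and hence $v\gamma$.

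At fixed $u$ we also have $\|\omega\gamma\|^2\le C(Q(\gamma)+\|v\gamma\|^2)$. This follows from the coercivity argument of Sec. III, where $f_m\rightharpoonup0$ is now a consequence of $v\gamma_m\to0$. Since $v^2+\omega^2/4=1$, the solutions are bounded in $L^2$, and a weak limit solves (21).

The difference of two solutions has $Q=0$. It is therefore independent of $x$, and it vanishes by the boundary conditions.

*Bounds.* We use the even–odd splitting familiar from transport theory. Write $\gamma=e+o$, with $e$ symmetric and $o$ antisymmetric. Then
$$
v\,\partial_xe+\mathcal Lo=0,\qquad v\,\partial_xo+\mathcal Le=0,
$$
$$
e_0+{\rm sgn}(v)\,o_0=\tfrac12,\qquad e_\ell-{\rm sgn}(v)\,o_\ell=-\tfrac12 .
$$
Multiplying (21) by $\gamma$ and integrating gives
$$
\Sigma=\int_0^\ell\big(Q(e)+Q(o)\big)\,dx+\langle|v|,\,o_0^2+o_\ell^2\rangle. \tag{23}
$$

For the lower bound, test the first equation against an antisymmetric function $b(\phi)$. By (23) and Cauchy–Schwarz,
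$$
\langle v,b\rangle=\langle|v|b,\,o_0+o_\ell\rangle+\int_0^\ell\langle b,\mathcal Lo\rangle\,dx\le\big(2\|b\|^2+\ell Q(b)\big)^{1/2}\,\Sigma^{1/2}.
$$
Optimizing over $b$ gives $\ell\,\Sigma\ge K(2/\ell)$.

For the upper bound, let $\sigma=1/(1+\ell\nu)$ and test the second equation against $(\frac12-\frac x\ell)(1-\sigma)$. Using $\mathcal L1=0$, we find
$$
\Sigma=\tfrac12\langle\sigma v,\,o_0+o_\ell\rangle+\frac1\ell\int_0^\ell\langle(1-\sigma)v,o\rangle\,dx-\int_0^\ell\Big(\frac12-\frac x\ell\Big)\langle\sigma,\mathcal Le\rangle\,dx .
$$
Cauchy–Schwarz, together with (10) and (23), yields
$$
\Sigma\lesssim\int\Big(\sigma^2+\frac{(1-\sigma)^2}{\ell\nu}+\ell\nu\sigma^2\Big)d\phi\lesssim\int\sigma\,d\phi\asymp\frac{K(1/\ell)}{\ell}.
$$
Equation (22) now follows from (15). ∎

The function $\sigma$ separates the ballistic modes from the scattered ones. This is the coexistence seen in the modal fluxes of Refs. [1,15]. Here the dividing wavenumber changes its scaling from $N^{-3/5}$ to $N^{-1/2}$.

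## VII. Conclusions

In the kinetic theory of the many-component FPU-β chain, the exponents $2/5$ and $1/2$ belong to successive regimes of one equation. The first comes from collisions with three nearly co-moving phonons. These collisions are screened for $|k|\lesssim u^3$, and the asymptotic exponent is $1/2$ at every temperature, with the amplitude given by (17).

The approach to this limit involves two time scales, $nu^{-2}$ and $nu^{-7}$, rather than the single one conjectured in Ref. [1]. The window between them widens as $T^{-5}$ at low temperature. For the purely quartic potential the two scales are no longer parametrically separated.

This suggests why simulations of the scalar chain find $2/5$ so persistently, with upward deviations for the quartic potential. For $n=1$ it remains only a suggestion, since the terms omitted here are then as large as those retained. Controlling the corrections at finite $n$, and proving the kinetic limit from the Hamiltonian dynamics, are open problems.
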